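\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, fullpage}

\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Automorphism orbits and the Artin-Schreier map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kedlaya and Poonen showed that every infinite field has infinitely many
orbits under its automorphism group. We give a short proof, which consists
of a pigeonhole argument in the cokernel of the Artin-Schreier map followed
by one polynomial identity. It treats all positive characteristics alike.
It also shows that an infinite field has infinitely many subsets definable
by formulas $\exists y\, (P(x)=Q(y))$ with $P,Q \in \Z[T]$.
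\end{abstract}

\maketitle

Why must an infinite field $K$ have infinitely many orbits under $\Aut(K)$?
That it must is the main theorem of Kedlaya and Poonen
\cite[Theorem~1.1]{KP}. Their proof, which incorporates ideas of Bergman,
Kearnes, and Lenstra, is the only one we know that covers all fields;
Sharma \cite[Theorem~3.1]{sharma} gave an elementary argument for finitely
generated fields. Assuming that there are finitely many orbits, Kedlaya and
Poonen split $K$ into torsion and divisible parts under Frobenius, and so
obtain a trace map $\Tr$ from $K$ onto a finite subfield. They next show,
by means of a linear recurrence, that the sequences $\Tr(x^{1+p^n})$ have a
common period, where $p$ is the characteristic. From this they deduce that
the kernel of $\Tr$ is closed under squaring, and under cubing if $p=2$.
They finish with separate calculations for odd $p$ and for $p=2$.

In Section~\ref{S:orbits}, we prove the theorem (Theorem~\ref{T:main})
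without the splitting, the trace map, the recurrence, or the division into
cases. The image $W$ of $x \mapsto x^p-x$ is a proper subgroup of finite
index in $K$ (Lemma~\ref{L:index}). By the pigeonhole principle, two of the
functions $x \mapsto x^{1+p^n}$ agree modulo $W$ (Lemma~\ref{L:pigeonhole}).
Polarizing their difference then yields a nonzero polynomial that vanishes
on all of~$K$. The argument is self-contained. The exponents $1+p^n$ and the
chain argument in Lemma~\ref{L:index} are taken from \cite{KP}; these and
other debts are detailed in Remarks \ref{R:KP}--\ref{R:small}.

Section~\ref{S:definable} records what the same argument gives for
definable sets (Theorem~\ref{T:definable}). In particular, the
model-theoretic versions of the theorem in \cite[Remark~1.10]{KP} follow
directly.

\section{Fields with few orbits}
\label{S:orbits}

Our goal is the following result.

\begin{theorem}[Kedlaya and Poonen] \label{T:main}
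If the automorphism group of a field $K$ has only finitely many orbits
on $K$, then $K$ is a finite field.
\end{theorem}

Until the end of the proof, our hypothesis is:
\begin{center}
\framebox{The field $K$ is a union of finitely many $\Aut(K)$-orbits.}
\end{center}
Call a subset of $K$ \emph{invariant} if it is a union of orbits; there are
finitely many such subsets. Automorphisms fix the prime field pointwise, so
$K$ has characteristic $p>0$. The Artin-Schreier map $\wp(x)=x^p-x$ is
additive and commutes with automorphisms, so $W:=\wp(K)$ is an invariant
additive subgroup of $K$. We write $\equiv$ for congruence modulo~$W$.
Since $z^p \equiv z$ for all $z \in K$, we have $z^r \equiv z$ whenever $r$
is a power of~$p$.

\begin{lemma} \label{L:index}
The group $K/W$ is finite and nonzero.
\end{lemma}

\begin{proof}
The kernels of the iterates $\wp^n$ increase, their images decrease, and
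all these sets are invariant. Hence there exists $n \ge 1$ with
\[
        \ker \wp^n = \ker \wp^{n+1}
        \qquad\text{and}\qquad
        \wp^n(K) = \wp^{n+1}(K).
\]
Given $x \in K$, choose $y \in K$ with $\wp^n(x)=\wp^{n+1}(y)$; then
$x-\wp(y) \in \ker \wp^n$. Thus $\ker \wp^n$ maps onto $K/W$, and
$\ker \wp^n$ is finite because $\wp^n$ is a polynomial of degree~$p^n$.
If $\wp$ were surjective, there would be $z \in K$ with $\wp^n(z)=1$, and
$z$ would lie in $\ker \wp^{n+1}$ but not in $\ker \wp^n$. So $W \ne K$.
\end{proof}

\begin{lemma} \label{L:pigeonhole}
There exist powers $r<s$ of $p$ such that $x^{s+1} \equiv x^{r+1}$ for all
$x \in K$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_m$ be representatives of the orbits. As $r$ runs through
the powers of~$p$, the image of $(x_1^{r+1},\dots,x_m^{r+1})$ in the finite
set $(K/W)^m$ must repeat, say at $r<s$. The set
$\{\,x \in K : x^{s+1}-x^{r+1} \in W\,\}$ is invariant and contains every
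$x_i$, so it equals~$K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
With $r$ and $s$ as in Lemma~\ref{L:pigeonhole}, put $f(T)=T^{s+1}-T^{r+1}$,
so that $f(K) \subseteq W$. The $r$-th and $s$-th power maps are additive,
so for all $x,y \in K$,
\begin{align*}
        0 &\equiv f(x^s+y)-f(x^s)-f(y) \\
          &= x^{s^2}y + (xy)^s - x^{rs}y - (x^{s/r}y)^r \\
          &\equiv \bigl(x^{s^2} + x - x^{rs} - x^{s/r}\bigr)\, y.
\end{align*}
If the last factor in parentheses were nonzero for some $x$, then letting
$y$ vary would give $W=K$, contrary to Lemma~\ref{L:index}. Hence every
element of $K$ is a root of
\[
        g(T) = T^{s^2} + T - T^{rs} - T^{s/r}.
\]
Since $1 \le r<s$, this polynomial has degree $s^2$. Thus $\#K \le s^2$.
\end{proof}

\begin{remark} \label{R:KP}
The proof of Lemma~\ref{L:index} is the usual argument for Fitting's lemma,
versions of which appear in \cite[Lemmas 1.6 and~2.8]{KP}, the first being
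due to Lenstra. Lemma~\ref{L:pigeonhole} takes the place of the periodicity
statement \cite[Lemma~1.7]{KP}, and asks for much less, namely a single
coincidence. Lenstra also used polarization, applied to $x^2$, to show that
$\ker \Tr$ is an ideal when $p$ is odd \cite[Remark~1.9]{KP}; that argument
still depends on the trace map, on periodicity, and on the closure of
$\ker \Tr$ under squaring. What is new here is to obtain the coincidence by
evaluating at orbit representatives, and to polarize it at once.
\end{remark}

\begin{remark}
If $K$ is known to be perfect, the displayed calculation can be written
more symmetrically as
\[
        f(x+y)-f(x)-f(y) \equiv \bigl(x^s+x^{1/s}-x^r-x^{1/r}\bigr)\, y.
\]
We used $x^s$ in place of $x$ so as not to need perfectness. Over a finite
field, this is the standard computation of the radical of a quadratic form
$\Tr(xR(x))$, with $R$ an additive polynomial; see, for instance, van der
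Geer and van der Vlugt \cite{GV}. Our polynomial $g$ corresponds to
$R(T)=T^s-T^r$.
\end{remark}

\begin{remark} \label{R:small}
Showing that $\wp(K)$ has finite index, and then that an infinite $K$ must
equal $\wp(K)$, is a familiar plan in the model theory of fields; see the
work of Wagner \cite{wagner} and Milliet \cite[Section~2]{milliet} on small
and weakly small fields. In Milliet's proof, the second step intersects the
multiples $\lambda\wp(K)$, and relies on a bound for the number of types
over finite sets of parameters. Our hypothesis supplies no such bound a
priori. Polarization gets around this: since $W$ is a group, a statement
about $f$ in one variable implies a statement in two.
\end{remark}

\section{Fields with few definable subsets}
\label{S:definable}

The proof above used the invariance of only a few explicit sets. For a
field $K$ and polynomials $P,Q \in \Z[T]$, define
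\[
        D(P,Q) = \{\, x \in K : P(x)=Q(y) \text{ for some } y \in K \,\}.
\]

\begin{theorem} \label{T:definable}
If only finitely many subsets of a field $K$ have the form $D(P,Q)$,
then $K$ is finite.
\end{theorem}

\begin{proof}
The sets $D(T-n,0)$ for $n \in \Z$ are singletons that exhaust the image of
$\Z$ in $K$, so $K$ has characteristic $p>0$. We have
$\ker \wp^n = D(\wp^n,0)$ and $\wp^n(K)=D(T,\wp^n)$, so the proof of
Lemma~\ref{L:index} applies. Call two elements of $K$ equivalent if they lie
in the same sets $D(P,Q)$. There are finitely many equivalence classes, and
$D(T^{s+1}-T^{r+1},\wp)$ is a union of classes, so the proof of
Lemma~\ref{L:pigeonhole} applies with classes in place of orbits. The proof
of Theorem~\ref{T:main} uses only these two lemmas.
\end{proof}

\begin{cor} \label{C:types}
Let $K$ be a field, viewed in the language of rings. If $K$ has finitely
many $\emptyset$-definable subsets, or realizes finitely many complete
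$1$-types over $\emptyset$, then $K$ is finite.
\end{cor}

\begin{proof}
Each $D(P,Q)$ is $\emptyset$-definable, so membership in it depends only on
the type of an element. Either hypothesis therefore implies that of
Theorem~\ref{T:definable}.
\end{proof}

\begin{remark}
Corollary~\ref{C:types} is due to Kedlaya and Poonen
\cite[Remark~1.10]{KP}, who derive it from Theorem~\ref{T:main} by passing
to a strongly $\omega$-homogeneous elementary extension of~$K$.
\end{remark}

\begin{thebibliography}{KP}

\bibitem[GV]{GV}
G. van der Geer and M. van der Vlugt,
Reed-Muller codes and supersingular curves.~I,
\textit{Compositio Math.} \textbf{84} (1992), 333--367.

\bibitem[KP]{KP}
K.S. Kedlaya and B. Poonen, Orbits of automorphism groups of fields,
\textit{J. Algebra} \textbf{293} (2005), 167--184;
\texttt{arXiv:math/0407473}.

\bibitem[M]{milliet}
C. Milliet, Fields and rings with few types,
\texttt{arXiv:1104.0288}.

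\bibitem[S]{sharma}
P.K. Sharma, Comments on ``Orbits of automorphism groups of fields'',
\texttt{arXiv:0709.2797}.

\bibitem[W]{wagner}
F.O. Wagner, Small fields,
\textit{J. Symbolic Logic} \textbf{63} (1998), 995--1002.

\end{thebibliography}
\end{document}
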